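# Finite semigroups are not determined by their power semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two non-isomorphic semigroups of order 47 whose power semigroups are isomorphic. This answers the finite case of the Tamura–Schein (or Tamura–Shafer) problem in the negative. We also show that exponentially many semigroups of order $n$ can share one power semigroup. The construction attaches to a finite group action a nilpotent semigroup which remembers the action, while its power semigroup remembers exactly the permutation character. No computer calculation is used.

## 1. Introduction

The *power semigroup* $\mathcal P(S)$ of a semigroup $S$ is the set of non-empty subsets of $S$ with the product $EF=\{ef:e\in E,\ f\in F\}$. The finite non-empty subsets form a subsemigroup $\mathcal P_{\rm fin}(S)$. A class of semigroups is *globally determined* if, within that class, $\mathcal P(S)\cong\mathcal P(T)$ implies $S\cong T$.

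### Previous results

Schein and Tamura asked in the 1960s whether $\mathcal P(S)$ always determines $S$; see [1, §5] and [17]. Mogiljanskaja [12] found infinite counterexamples. This left the following question, which is Problem 5.1 in [1].

> Is the class of finite semigroups globally determined?

Many classes are known to be globally determined. They include groups [13], semilattices [7], completely 0-simple semigroups [15] and Clifford semigroups [4]. The strongest recent results, all from 2026, cover:

- inverse semigroups (Liu and Tringali [11]);
- cancellative semigroups (Li, Tringali and Wang [8]);
- all monoids (Damele and Loi [2]).

A positive answer for finite semigroups has sometimes been claimed on the basis of unproved announcements in [16]; see the discussion in [18, §1]. The problem is recorded as open in [1], [11], [18] and, in November 2026, in [2].

### New results

The answer is negative. Call a semigroup *3-nilpotent* if it has a zero and every product of three elements is zero.

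**Theorem 1.** *There are 3-nilpotent semigroups $S_1,S_2$ of order $47$ that are neither isomorphic nor anti-isomorphic, but satisfy $\mathcal P(S_1)\cong\mathcal P(S_2)$.*

Both semigroups have the $4+12+30+1$ elements
$$a_i\ \ (0\le i\le3),\qquad x_\omega,\ y_\omega,\qquad z_{j,\omega}\ \ (0\le j\le 4),\qquad 0,$$
where $\omega\in\{1,\dots,6\}$. The only non-zero products are
$$a_ix_\omega=z_{i,\omega},\qquad a_iy_\omega=z_{i+1,\,g_i\omega},$$
where the $g_i$ are the following permutations.

| | $g_0$ | $g_1$ | $g_2$ | $g_3$ |
|---|---|---|---|---|
| $S_1$ | id | $(12)(34)$ | $(13)(24)$ | id |
| $S_2$ | id | $(12)(34)$ | $(34)(56)$ | id |

The failure occurs in every larger order, and on an exponential scale.

**Theorem 2.**

(a) *For every $n\ge48$ there are at least $2^{\lfloor (n-2)/46\rfloor}$ pairwise non-isomorphic 3-nilpotent semigroups of order $n$ whose power semigroups are all isomorphic.*

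(b) *Let $H$ be any semigroup and let $m\ge1$. By adjoining $46m+2$ elements to $H$ one can obtain $2^m$ pairwise non-isomorphic semigroups that have isomorphic power semigroups and isomorphic finitary power semigroups.*

Theorem 3, in Section 6, determines exactly what information is lost in our construction.

### The method and its sources

The count in Lemma 2.1 resembles the counting method of Liu and Tringali [10], developed there to prove rigidity theorems for groups. They consider subsets that are stable under a group [10, §2]. They also use inclusion–exclusion to write the number of solutions of an equation in a power semigroup as a signed sum of powers of $2$ [10, Proposition 3.5].

They use such counts to rule out isomorphisms, whereas we use a similar count to produce one. The number of subsets of a $G$-set with a given stabilizer is a signed sum of powers of $2$, and its exponents depend only on the permutation character. Hence two actions with the same character have isomorphic power sets. Pairs of such actions go back to Gassmann [5], and they underlie Sunada's isospectral manifolds [14].

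The difficulty is to transfer this to semigroups. Setwise multiplication creates unions, and the bijection between the two power sets does not respect unions. The new ingredient is a multiplication table in which the terms of every such union can be recovered from the whole product (Lemma 3.1).

## 2. Counting stable subsets

Let $G$ be a finite group and $\Omega$ a finite $G$-set. We write:

- $\chi_\Omega(g)$ for the number of fixed points of $g\in G$;
- $o_\Omega(H)$ for the number of orbits of a subgroup $H\le G$;
- $2^\Omega$ for the $G$-set of all subsets of $\Omega$, including $\varnothing$.

The next lemma is an application of Burnside's classical theory of marks, and we do not claim it as new. For the related problem on power sets of unary algebras, see [3, 6].

**Lemma 2.1.** *For finite $G$-sets $\Omega,\Omega'$ the following are equivalent.*

1. $\chi_\Omega=\chi_{\Omega'}$.
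2. *There is a $G$-equivariant bijection $\varphi:2^\Omega\to2^{\Omega'}$ with $\varphi(\varnothing)=\varnothing$.*
3. *$o_\Omega(\langle g\rangle)=o_{\Omega'}(\langle g\rangle)$ for every $g\in G$.*

*Proof.* We use the orbit-counting formula
$$|H|\,o_\Omega(H)=\sum_{h\in H}\chi_\Omega(h).\tag{1}$$
We also use that the equation $HX=X$ has exactly $2^{o_\Omega(H)}$ solutions $X\subseteq\Omega$, namely the unions of $H$-orbits.

$1\Rightarrow2$. Let $n_\Omega(H)$ be the number of subsets of $\Omega$ whose stabilizer is exactly $H$. Then $\sum_{K\ge H}n_\Omega(K)=2^{o_\Omega(H)}$. Möbius inversion in the subgroup lattice gives
$$n_\Omega(H)=\sum_{H\le K\le G}\mu(H,K)\,2^{o_\Omega(K)}.$$
By (1), the exponents depend only on $\chi_\Omega$. Thus $n_\Omega=n_{\Omega'}$.

An orbit isomorphic to $G/H$ has exactly $[N_G(H):H]$ points with stabilizer $H$, and any other orbit has none. So $2^\Omega$ and $2^{\Omega'}$ have equally many orbits of each type, and there is an equivariant bijection $\varphi$ between them.

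Both $\varphi(\varnothing)$ and $\varnothing$ are $G$-fixed points of $2^{\Omega'}$. If they differ, compose $\varphi$ with the transposition that exchanges them.

$2\Rightarrow3$. The element $g$ fixes $2^{o_\Omega(\langle g\rangle)}$ points of $2^\Omega$, and $\varphi$ preserves this number.

$3\Rightarrow1$. Use induction on the order of $g$, and apply (1) to $H=\langle g\rangle$. By induction, the non-generators of $H$ contribute equally for $\Omega$ and $\Omega'$. Every generator has the same fixed points as $g$. Hence $\chi_\Omega(g)=\chi_{\Omega'}(g)$. ∎

## 3. The construction

Fix a finite group $G$, an integer $k\ge2$, and elements $g_0,\dots,g_k$ that generate $G$, with $g_0=g_k=1$. For a non-empty finite $G$-set $\Omega$, let
$$S(\Omega)=A\sqcup B\sqcup C\sqcup\{0\},$$
where
$$A=\{a_0,\dots,a_k\},\qquad B=\{x_\omega,y_\omega:\omega\in\Omega\},\qquad C=\{z_{j,\omega}:0\le j\le k+1,\ \omega\in\Omega\}.$$
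Define
$$a_ix_\omega=z_{i,\omega},\qquad a_iy_\omega=z_{i+1,\,g_i\omega}\qquad(0\le i\le k,\ \omega\in\Omega),\tag{2}$$
and let all other products be $0$.

Every product lies in $C\cup\{0\}$, and these elements annihilate $S(\Omega)$ on both sides. Thus $(pq)r=0=p(qr)$ for all $p,q,r$. So $S(\Omega)$ is a 3-nilpotent semigroup, of order
$$|S(\Omega)|=k+2+(k+4)|\Omega|.\tag{3}$$

A product $pq$ is non-zero exactly when $p\in A$ and $q\in B$. Therefore, for non-empty $E,F\subseteq S(\Omega)$,
$$EF=\begin{cases}(E\cap A)(F\cap B)&\text{if }E\subseteq A\text{ and }F\subseteq B,\\ (E\cap A)(F\cap B)\cup\{0\}&\text{otherwise.}\end{cases}\tag{4}$$
Here a product with an empty factor is empty.

We now examine the product of a subset of $A$ and a subset of $B$. For $I\subseteq\{0,\dots,k\}$ and $X,Y\subseteq\Omega$, all possibly empty, put
$$a_I=\{a_i:i\in I\},\qquad x_X=\{x_\omega:\omega\in X\},\qquad y_Y=\{y_\omega:\omega\in Y\},$$
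$$\Pi(I,X,Y)=a_I\,(x_X\cup y_Y)\subseteq C.$$
For $0\le j\le k+1$, the $j$-th *layer* of this product is
$$Z_j=\{\omega\in\Omega:z_{j,\omega}\in\Pi(I,X,Y)\}.$$
Let $\mathcal T_j(I,X,Y)\subseteq 2^\Omega$ be the set whose members, called *terms*, are:

- the set $X$, if $j\in I$ and $X\ne\varnothing$;
- the set $g_{j-1}Y$, if $j-1\in I$ and $Y\neq\varnothing$.

Terms carry no labels or multiplicities. If both sets occur and are equal, then $\mathcal T_j$ has one member. By (2),
$$Z_j=\bigcup\mathcal T_j(I,X,Y).\tag{5}$$

**Lemma 3.1 (a product determines its terms).** *We have $\Pi(I,X,Y)=\Pi(J,V,W)$ if and only if $\mathcal T_j(I,X,Y)=\mathcal T_j(J,V,W)$ for all $j$.*

*Proof.* The "if" part follows from (5).

Conversely, suppose the two products have the same layers $Z_j$. Terms are non-empty, so both sets of terms are empty wherever $Z_j=\varnothing$. We may therefore assume that some layer is non-empty. Then $I$ and $J$ are non-empty.

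Since $\min I-1\notin I$ and $\max I+1\notin I$, we have
$$Z_{\min I}=X,\qquad Z_{\max I+1}=g_{\max I}Y,\tag{6}$$
and likewise for $(J,V,W)$. In particular, every term of either triple has the same cardinality as some non-empty layer.

*Case 1: all non-empty layers have the same cardinality.* Then every term has that cardinality too. Each term is contained in its layer, so it equals its layer. Thus both sets of terms equal $\{Z_j\}$ whenever $Z_j\ne\varnothing$.

*Case 2: two non-empty layers have different cardinalities.* If $Y$ were empty, all non-empty layers would equal $X$. If $X$ were empty, they would all be translates of $Y$. So $X$ and $Y$ are non-empty, and the same holds for $V$ and $W$.

It follows that (6) describes the first and the last non-empty layer. Comparing the two triples gives $X=V$, $\max I=\max J$, and then $Y=W$. There are three possibilities.

- *$|X|>|Y|$.* For $0\le i\le k$ we have $i\in I$ if and only if $|Z_i|\ge|X|$. The same holds for $J$. So $I=J$ and the triples coincide.

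- *$|X|<|Y|$.* Now $i\in I$ if and only if $|Z_{i+1}|\ge|Y|$. Again the triples coincide.

- *$|X|=|Y|=r$.* Consider a non-empty layer $Z_j$. If $|Z_j|=r$, each of its terms equals $Z_j$, so both sets of terms are $\{Z_j\}$. If $|Z_j|>r$, each triple must have two terms at position $j$, so both sets of terms are $\{X,g_{j-1}Y\}$. ∎

## 4. The isomorphism of power semigroups

**Proposition 4.1.** *If $\chi_\Omega=\chi_{\Omega'}$, then there is an isomorphism $\Phi:\mathcal P(S(\Omega))\to\mathcal P(S(\Omega'))$ that fixes every non-empty subset of $A$.*

*Proof.* Write $S(\Omega')=A\sqcup B'\sqcup C'\sqcup\{0\}$, and write $\Pi'$ and $\mathcal T'_j$ for products and terms in $S(\Omega')$. Evaluating the characters at $1$ gives $|\Omega|=|\Omega'|$, so $|C|=|C'|$.

Take $\varphi$ from Lemma 2.1, and define a bijection $\beta:2^B\to2^{B'}$ by
$$\beta(x_X\cup y_Y)=x_{\varphi(X)}\cup y_{\varphi(Y)}.$$
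The map $\varphi$ is equivariant, and $\varphi(X)=\varnothing$ exactly when $X=\varnothing$. Hence
$$\mathcal T'_j(I,\varphi(X),\varphi(Y))=\{\varphi(T):T\in\mathcal T_j(I,X,Y)\}.$$
Since $\varphi$ is injective, Lemma 3.1, applied in each of the two semigroups, gives
$$\Pi(I,X,Y)=\Pi(J,V,W)\iff \Pi'(I,\varphi(X),\varphi(Y))=\Pi'(J,\varphi(V),\varphi(W)).$$
This does not require $\varphi$ to preserve cardinalities.

Consequently the rule
$$\gamma(PQ)=P\,\beta(Q)\qquad(P\subseteq A,\ Q\subseteq B)\tag{7}$$
is a well-defined injection from a subfamily of $2^C$ into $2^{C'}$. Taking $P=\varnothing$ shows that $\gamma(\varnothing)=\varnothing$. The finite sets $2^C$ and $2^{C'}$ have the same size, so we can extend $\gamma$ to a bijection $2^C\to2^{C'}$. Any extension will do.

For $E\subseteq S(\Omega)$, put
$$\Phi(E)=(E\cap A)\ \cup\ \beta(E\cap B)\ \cup\ \gamma(E\cap C)\ \cup\ (E\cap\{0\}).$$
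This is a bijection $2^{S(\Omega)}\to2^{S(\Omega')}$. Moreover, $E$ meets one of the blocks $A,B,C,\{0\}$ if and only if $\Phi(E)$ meets the corresponding block. In particular, $\Phi$ restricts to a bijection between the non-empty subsets.

Let $E,F$ be non-empty. Both $\Phi(EF)$ and $\Phi(E)\Phi(F)$ are contained in $C'\cup\{0\}$. By (4) and (7),
$$\Phi(EF)\cap C'=\gamma\big((E\cap A)(F\cap B)\big)=(E\cap A)\,\beta(F\cap B)=\Phi(E)\Phi(F)\cap C'.$$
By (4) and the preservation of blocks,
$$\begin{aligned}0\notin\Phi(EF)&\iff E\subseteq A\text{ and }F\subseteq B\\&\iff\Phi(E)\subseteq A\text{ and }\Phi(F)\subseteq B'\\&\iff0\notin\Phi(E)\Phi(F).\end{aligned}$$
Thus $\Phi(EF)=\Phi(E)\Phi(F)$. ∎

### Proof of Theorem 1

Let $G=\{1,\sigma,\tau,\sigma\tau\}$ be the Klein four-group. Take $k=3$ and $(g_0,g_1,g_2,g_3)=(1,\sigma,\tau,1)$. We use the following well-known pair of actions on $\{1,\dots,6\}$ (see, for example, [9]).

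| | $\sigma$ | $\tau$ | $\sigma\tau$ | orbit sizes |
|---|---|---|---|---|
| $\Omega_1$ | $(12)(34)$ | $(13)(24)$ | $(14)(23)$ | $4,1,1$ |
| $\Omega_2$ | $(12)(34)$ | $(34)(56)$ | $(12)(56)$ | $2,2,2$ |

Then $S_1=S(\Omega_1)$ and $S_2=S(\Omega_2)$ are the semigroups of order $47$ given in the introduction. In both actions, every non-identity element has exactly two fixed points. Proposition 4.1 therefore gives $\mathcal P(S_1)\cong\mathcal P(S_2)$.

To distinguish the semigroups, attach a graph $\Gamma(S)$ to any semigroup $S$ with zero. Its vertices are the elements $b$ with $Sb\neq\{0\}$. Distinct vertices $b,b'$ are adjacent if $Sb\cap Sb'$ contains a non-zero element. Isomorphic semigroups have isomorphic graphs.

The vertex set of $\Gamma(S(\Omega))$ is $B$. By (2), the only coincidences between non-zero entries of the multiplication table are
$$a_iy_\omega=a_{i+1}x_{g_i\omega}\qquad(0\le i\le k-1,\ \omega\in\Omega).\tag{8}$$
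In our case the edges therefore join $y_\omega$ to $x_\omega$, $x_{\sigma\omega}$ and $x_{\tau\omega}$. So the connected components are the sets $x_O\cup y_O$, where $O$ is a $G$-orbit. Their sizes are $8,2,2$ for $S_1$ and $4,4,4$ for $S_2$. Hence $S_1\not\cong S_2$.

Finally, in each semigroup $S_t$ exactly $4$ elements $s$ satisfy $sS_t\ne\{0\}$, while $12$ satisfy $S_ts\neq\{0\}$. So there is no anti-isomorphism either. ∎

## 5. Large families: proof of Theorem 2

Let $N$ be a semigroup with zero $0$, let $m\ge1$, and let $w\in\{1,2\}^m$. For $1\le t\le m$, take a copy $A_t\sqcup B_t\sqcup C_t\sqcup\{0\}$ of $S_{w_t}$. With one further element $e$, form the set
$$R_w=N\sqcup\{e\}\sqcup\bigsqcup_{t=1}^m(A_t\sqcup B_t\sqcup C_t).$$
Define a multiplication on $R_w$ as follows.

- Inside $N$, and inside each copy, keep the given product.
- Put $aa'=e$ for $a\in A_t$ and $a'\in A_u$ with $t<u$.
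- Let all remaining products be $0$.

A product of two elements that are not both in $N$ lies in $\{0,e\}\cup\bigcup_tC_t$, so it annihilates $R_w$. A product of an element of $N$ and an element outside $N$, in either order, is $0$. Hence every triple product with a factor outside $N$ is $0$ under both bracketings. Thus $R_w$ is a semigroup, with $46m+1$ elements outside $N$.

**The semigroups $\mathcal P(R_w)$ are all isomorphic.** Let $w,w'\in\{1,2\}^m$. For each $t$, let $\beta_t,\gamma_t$ be the bijections from the proof of Proposition 4.1 for the pair $S_{w_t},S_{w'_t}$. Put $D=N\cup\{e\}$ and
$$\Phi(E)=(E\cap D)\cup\bigcup_{t=1}^m\big((E\cap A_t)\cup\beta_t(E\cap B_t)\cup\gamma_t(E\cap C_t)\big).$$
This is a bijection $\mathcal P(R_w)\to\mathcal P(R_{w'})$. It preserves $E\cap D$, and it preserves which of the blocks $A_t,B_t,C_t$ are met.

A product $EF$ meets no $A_t$ or $B_t$, and $EF\cap C_t=(E\cap A_t)(F\cap B_t)$. By (7), the sets $\Phi(EF)$ and $\Phi(E)\Phi(F)$ agree outside $D$.

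The set $EF\cap D$ depends only on $E\cap D$, on $F\cap D$, and on which blocks $E$ and $F$ meet. The rule giving it does not depend on $w$. So $\Phi(EF)$ and $\Phi(E)\Phi(F)$ also agree in $D$, and $\Phi$ is an isomorphism.

Since $D$ has finite complement, $\Phi$ and its inverse preserve finiteness. Hence also $\mathcal P_{\rm fin}(R_w)\cong\mathcal P_{\rm fin}(R_{w'})$.

**The semigroups $R_w$ are pairwise non-isomorphic** in each of the following two cases:

- $N$ is a null semigroup, that is, $N^2=\{0\}$;
- $N=H\sqcup\{0\}$ is a semigroup $H$ with a new zero adjoined.

In both cases, $A_*=\bigcup_tA_t$ is the set of nilpotent elements $s$ with $sR_w\ne\{0\}$. Next, $A_t$ consists of those $a\in A_*$ for which exactly $4(t-1)$ elements $a'\in A_*$ satisfy $a'a\ne0$. Finally,
$$B_t=\{b\in R_w\setminus A_*:A_tb\neq\{0\}\}.$$

An isomorphism $R_w\to R_{w'}$ respects these descriptions. It therefore maps the subsemigroup generated by $A_t\cup B_t$, which is the $t$-th copy, onto the $t$-th copy in $R_{w'}$. Thus $S_{w_t}\cong S_{w'_t}$ for all $t$, and Theorem 1 gives $w=w'$.

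For (a), take $m=\lfloor(n-2)/46\rfloor$ and let $N$ be null of order $n-46m-1\ge1$. Then each $R_w$ is 3-nilpotent of order $n$. For (b), take $N=H\sqcup\{0\}$. ∎

## 6. What the power semigroup remembers

Return to the general setting of Section 3, and regard $a_0,\dots,a_k$ as distinguished elements. Counting solutions of equations, in the manner of [10], gives a converse to Proposition 4.1.

**Theorem 3.** *Let $\Omega,\Omega'$ be non-empty finite $G$-sets.*

(a) *There is an isomorphism $S(\Omega)\to S(\Omega')$ fixing every $a_i$ if and only if $\Omega\cong\Omega'$ as $G$-sets.*

(b) *There is an isomorphism $\mathcal P(S(\Omega))\to\mathcal P(S(\Omega'))$ fixing every $\{a_i\}$ if and only if $\chi_\Omega=\chi_{\Omega'}$.*

*Proof.* (a) An isomorphism of $G$-sets clearly induces such an isomorphism of semigroups.

Conversely, let $f$ be an isomorphism fixing every $a_i$. The set $B$ consists of the elements $b$ with $a_0b\ne0$. Among these, the $x_\omega$ are characterized by $a_1b\in a_0B$. So there are bijections $\theta,\eta:\Omega\to\Omega'$ with $f(x_\omega)=x_{\theta(\omega)}$ and $f(y_\omega)=y_{\eta(\omega)}$.

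Applying $f$ to (8) gives $g_i\eta(\omega)=\theta(g_i\omega)$ for $0\le i\le k-1$. The case $i=0$ gives $\eta=\theta$. The other cases then show that $\theta$ is equivariant.

(b) Sufficiency is Proposition 4.1. For necessity, suppose such an isomorphism exists. The two semigroups then have the same order, so $|\Omega|=|\Omega'|$ by (3). Hence the number $M$ of non-empty subsets of $S(\Omega)\setminus B$ is the same for both.

Fix $g\in G$. Since $G$ is finite, we can write $g=g_{i_1}\cdots g_{i_r}$ with $r\ge1$ and $0\le i_t\le k-1$. Consider the following system in $2r$ unknowns $E_1,F_1,\dots,E_r,F_r\in\mathcal P(S(\Omega))$, where $E_0$ means $E_r$:
$$\{a_1\}E_t=\{a_0\}F_t,\qquad\{a_{i_t+1}\}E_{t-1}=\{a_{i_t}\}F_t\qquad(1\le t\le r).\tag{9}$$

By (4) and a comparison of layers, an equation $\{a_{i+1}\}E=\{a_i\}F$ holds if and only if both of the following conditions hold:

- $E\cap B=x_{g_iX}$ and $F\cap B=y_X$ for some $X\subseteq\Omega$;
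- either both $E$ and $F$ are contained in $B$, or neither is.

So in a solution of (9) we have $E_t\cap B=x_{X_t}$ and $F_t\cap B=y_{X_t}$, where $X_{t-1}=g_{i_t}X_t$ and $X_0=X_r$. Such sequences correspond bijectively to sets $X_r$ with $gX_r=X_r$. There are $2^c$ of these, where $c=o_\Omega(\langle g\rangle)$.

Either all $2r$ unknowns are contained in $B$, or none is. In the first case $X_r$ must be non-empty. In the second case each unknown has an arbitrary non-empty part outside $B$. The number of solutions of (9) is therefore
$$(2^c-1)+2^cM^{2r}.$$

This number is preserved by the isomorphism, and it is strictly increasing in $c$. Hence $o_\Omega(\langle g\rangle)=o_{\Omega'}(\langle g\rangle)$ for every $g$. Lemma 2.1 gives $\chi_\Omega=\chi_{\Omega'}$. ∎

## 7. Concluding remarks

The nilpotency index in Theorem 1 is the least possible. If $S$ is a finite null semigroup and $\mathcal P(S)\cong\mathcal P(T)$, then all products in $\mathcal P(T)$ are equal. So $T$ is null of the same order as $S$, and $T\cong S$.

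Damele and Loi [2] prove that monoids with isomorphic power semigroups are isomorphic. Adjoining identities to $S_1$ and $S_2$ therefore gives monoids with non-isomorphic power semigroups. Thus $\mathcal P(S)$ does not determine $\mathcal P(S^1)$, even for finite $S$.

We do not claim that $47$ is the least order of a counterexample. Our examples are non-commutative, and we do not decide whether finite commutative semigroups are globally determined.

## References

1. S. Bershadsky, S. Kublanovsky, G. Mashevitzky (eds.), *The Lyapin's notebook: a collection of unsolved problems in Semigroup Theory*, arXiv:2604.04763.
2. M. Damele, A. Loi, *The Tamura–Shafer problem for monoids*, arXiv:2611.27457.
3. A. Drápal, *Globals of unary algebras*, Czechoslovak Math. J. 35 (1985), 52–58.
4. A. Gan, X. Zhao, *Global determinism of Clifford semigroups*, J. Aust. Math. Soc. 97 (2014), 63–77.
5. F. Gassmann, *Bemerkungen zur vorstehenden Arbeit von Hurwitz*, Math. Z. 25 (1926), 665–675.
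6. J. Herchl, D. Jakubíková-Studenovská, *Globals of unary algebras*, Soft Computing 11 (2007).
7. Y. Kobayashi, *Semilattices are globally determined*, Semigroup Forum 29 (1984), 217–222.
8. L. Li, S. Tringali, C. Wang, *On cancellativity and power semigroups*, arXiv:2611.40845.
9. H.-Y. Lin, E. Shinder, S. Zimmermann, *Factorization centers in dimension two and the Grothendieck ring of varieties*, arXiv:2012.04806.
10. S. Liu, S. Tringali, *Power semigroups and two rigidity theorems for groups*, arXiv:2606.01917.
11. S. Liu, S. Tringali, *On inverse semigroups and their power semigroups*, arXiv:2610.29525.
12. E. M. Mogiljanskaja, *Non-isomorphic semigroups with isomorphic semigroups of subsets*, Semigroup Forum 6 (1973), 330–333.
13. J. Shafer, *Note on power semigroups*, Math. Japon. 12 (1967), 32.
14. T. Sunada, *Riemannian coverings and isospectral manifolds*, Ann. of Math. 121 (1985), 169–186.
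15. T. Tamura, *Isomorphism problem of power semigroups of completely 0-simple semigroups*, J. Algebra 98 (1986), 319–361.
16. T. Tamura, *On the recent results in the study of power semigroups*, in: Semigroups and Their Applications, Reidel, 1987, 191–200.
17. T. Tamura, J. Shafer, *Power semigroups*, Math. Japon. 12 (1967), 25–32.
18. S. Tringali, *Power monoids and their arithmetic: a survey*, arXiv:2602.15754.
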